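# Partial regularity and L^p estimates for the Cosserat system without Morrey bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Liu and Xiang proved ε-regularity for the Gastel–Neff system when both gradients are small in the Morrey space $M^{2,n-2}$. We show that it suffices for the rotation field to be small in BMO. We also extend their $W^{2,p}$ estimate from $p>n/2$ to all $p>1$ and make it linear in the data. For stationary solutions we prove that the singular set is $\mathcal H^{n-2}$-null, in every dimension and for all positive elastic moduli, with no smallness or Morrey assumption. In dimension three this holds for every positive definite quadratic curvature energy. No monotonicity formula is used.

## 1. Introduction

### 1.1. The system

Let $n,N\ge2$, let $\Omega\subset\mathbb R^n$ be open, and let $(m,R)\in W^{1,2}(\Omega;\mathbb R^N\times SO(N))$. Put $K=(R^T\partial_\alpha R)_{\alpha=1}^n\in so(N)^n$. Fix $E\in\mathbb R^{N\times n}$ and symmetric linear maps $\mathbb A$ on $\mathbb R^{N\times n}$ and $\mathbb B$ on $so(N)^n$. The Cosserat energy density is
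$$W=\tfrac12\langle\mathbb A(R^T\nabla m-E),R^T\nabla m-E\rangle+\tfrac12\langle\mathbb BK,K\rangle .$$
Set $S=R\,\mathbb A(R^T\nabla m-E)$ and $M_\alpha=R(\mathbb BK)_\alpha R^T$. The variations $m+t\varphi$ and $e^{t\psi}R$ give the Euler–Lagrange system, which we write with source terms:
$$\operatorname{div}S=g,\qquad \operatorname{div}M=\operatorname{skew}(\nabla m\,S^T)+f. \tag{1.1}$$
A *weak solution* satisfies (1.1) in distributions. We always assume the Legendre–Hadamard condition
$$\langle\mathbb A(a\otimes\xi),a\otimes\xi\rangle>0,\qquad \langle\mathbb B(k\otimes\xi),k\otimes\xi\rangle>0 \tag{LH}$$
for all nonzero $a\in\mathbb R^N$, $k\in so(N)$ and $\xi\in\mathbb R^n$.

The *Gastel–Neff system* of [GN, GLX] is the case in which $N\ge n$, $E$ consists of the first $n$ columns of $I_N$, $\mathbb B=2\,\mathrm{Id}$, and
$$\tfrac12\langle\mathbb AZ,Z\rangle=\mu_1|\operatorname{dev}\operatorname{sym}(Z|0)|^2+\mu_c|\operatorname{skew}(Z|0)|^2+\tfrac\kappa N(\operatorname{tr}(Z|0))^2 .$$
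Indeed, with $\Omega_R=-R\nabla R^T$ one has $\Delta R-\Omega_R\cdot\nabla R=\operatorname{div}(\nabla R\,R^T)R$. So (1.1) is the system of [GLX], and their source term $\tilde f$ corresponds to $f=2\tilde fR^T$, $g=0$. Since $|\operatorname{dev}\operatorname{sym}(a\otimes\xi)|^2\ge\frac12|a|^2|\xi|^2$, condition (LH) holds whenever $\mu_1>0$ and $\mu_c,\kappa\ge0$.

### 1.2. Previous results

All of the following results assume positive moduli and the Dirichlet curvature energy $|\nabla R|^2$.

* Gastel and Neff [GN] proved that weak solutions are smooth when $n=2$, $N=3$. They asked for a partial regularity theory in higher dimensions, and left the case $\mu_c=0$ open.
* Guo, Liu and Xiang [GLX, Theorems 1.1 and 1.2] treated higher dimensions, assuming that **both** $\nabla m$ and $\nabla R$ are small in $M^{2,n-2}(B_1)$. They proved smoothness when $f=0$. For $p>n/2$ they proved an interior $W^{2,p}$ bound $C(1+\|f\|_{L^p})^2$.
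* For $n=N=3$, Gastel [G] proved partial regularity of minimizers. Li and Wang [LW] proved that stationary solutions have an $\mathcal H^1$-null singular set when $\mathbb A$ is a multiple of the identity. They posed the case of unequal moduli as an open problem, because no monotonicity formula is known there.

For harmonic maps, partial regularity under stationarity is due to Evans [E] and Bethuel [B], and an $L^p$ theory is due to Moser [M]. Appolloni and Sharp [AS] proved regularity under a small BMO seminorm for homogeneous targets.

### 1.3. New results

Write $u_B$ for the mean of $u$ on a ball $B$, and set
$$\omega(B)=\frac1{|B|}\int_B|R-R_B|,\qquad [R]_{BMO(B)}=\sup_{\text{balls }B'\subset B}\omega(B').$$

**Theorem 1.** Assume (LH). There is $\varepsilon=\varepsilon(n,N,\mathbb A,\mathbb B)>0$ with the following property. Let $1<p<\infty$, and let $(m,R)$ be a weak solution in $B_1$ with $f\in L^p$, $g\in L^\infty$ and
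$$[R]_{BMO(B_1)}\le\varepsilon .$$
Then $(m,R)\in W^{2,p}(B_{1/2})$, and
$$\big\|\,|\nabla^2m|+|\nabla^2R|+|\nabla m|^2+|\nabla R|^2\,\big\|_{L^p(B_{1/2})}\le C\big(1+\|f\|_{L^p(B_1)}\big). \tag{1.2}$$
Here $C$ depends only on $n,N,\mathbb A,\mathbb B,p$ and an upper bound $\Lambda$ for $\|\nabla m\|_{L^2(B_1)}+|E|+\|g\|_{L^\infty}$. If $f$ and $g$ are smooth, then $(m,R)$ is smooth in $B_{1/2}$.

Poincaré's inequality gives $[R]_{BMO}\le C\|\nabla R\|_{M^{2,n-2}}$, so Theorem 1 contains both main theorems of [GLX]. It requires no smallness of $m$ and no Morrey bound on either gradient. It covers every $p>1$ with a single $\varepsilon$, and it allows $\mu_c=0$ and general curvature energies. The exponent $2$ in the estimate of [GLX] becomes $1$. Conversely, by (1.1), the left side of (1.2) controls $\|f\|_{L^p(B_{1/2})}$ up to constants.

If $n=2$, the BMO hypothesis holds on all small discs by Poincaré's inequality. This gives the following extension of [GN].

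**Corollary.** If $n=2$, (LH) holds and $f=g=0$, then every weak solution is smooth.

Our second theorem needs no smallness assumption. Define the stress–energy tensor and its curvature part by
$$T_{\alpha\beta}=W\delta_{\alpha\beta}-\partial_\alpha m\cdot S_\beta-\langle K_\alpha,(\mathbb BK)_\beta\rangle,\qquad T^c(K)_{\alpha\beta}=\tfrac12\langle\mathbb BK,K\rangle\delta_{\alpha\beta}-\langle K_\alpha,(\mathbb BK)_\beta\rangle .$$
A weak solution with $f=g=0$ is *stationary* if it is critical under domain variations, that is, if $\operatorname{div}T=(\sum_\beta\partial_\beta T_{\alpha\beta})_\alpha=0$. To allow loads, we call a weak solution *$\ell$-stationary* if $\operatorname{div}T$ is a function and
$$|E|\le\ell,\qquad |f|+|g|\le\ell^2,\qquad |\operatorname{div}T|\le\ell^2(|\nabla m|+|\nabla R|).$$
Stationary solutions, including those with bounded loads in the sense of [LW], are $\ell$-stationary for some constant $\ell$.

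**Theorem 2.** Let $n\ge3$, and let $\mathbb A$ and $\mathbb B$ be positive definite. Assume that
$$T^c(K):P>0\quad\text{for all }K\ne0\text{ and all orthogonal projections }P\text{ of }\mathbb R^n\text{ of rank}\ge3. \tag{H}$$
Condition (H) holds in each of the following cases:

* (a) $n=3$, with $\mathbb B$ arbitrary;
* (b) $n\ge3$ and $\lambda_{\max}(\mathbb B)<(7+4\sqrt3)\,\lambda_{\min}(\mathbb B)$. This includes the Gastel–Neff system with arbitrary $\mu_1,\mu_c,\kappa>0$.

Let $(m,R)$ be $\ell$-stationary in $\Omega$. Then there is a relatively closed set $\Sigma\subset\Omega$ with
$$\mathcal H^{n-2}(\Sigma)=0$$
such that $(m,R)\in W^{2,p}_{\rm loc}(\Omega\setminus\Sigma)$ for all $p<\infty$. If $f$ and $g$ are smooth, then $(m,R)$ is smooth off $\Sigma$.

Moreover, for each $\Lambda$ there is $\eta=\eta(n,N,\mathbb A,\mathbb B,\Lambda)>0$ such that, when $\Omega=B_1$,
$$\|\nabla m\|_{L^2(B_1)}+\ell\le\Lambda\ \text{ and }\ \|\nabla R\|_{L^2(B_1)}\le\eta\quad\Longrightarrow\quad\Sigma\cap B_{1/2}=\emptyset. \tag{1.3}$$

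Theorem 2 gives the higher-dimensional partial regularity asked for in [GN], for stationary solutions. It also answers the question of [LW] on stationary solutions, for quadratic curvature energies. Case (a) includes the full isotropic three-dimensional model of [GN, Section 3] with six positive moduli.

We do not address the questions of [LW] on stable solutions or superquadratic curvature. We do not know whether (H) can be dropped when $n\ge4$.

### 1.4. Method

For Theorem 1 we treat (1.1) as two linear systems in divergence form with BMO coefficients, so no gauge is needed. The use of such conservation laws goes back to Hélein's work on harmonic maps. We combine comparison and level-set arguments in the style of Caffarelli–Peral [CP] with a pointwise iteration in the style of Duzaar–Mingione [DM].

For Theorem 2 we show that small energy can concentrate only on a set of small $(n-2)$-dimensional content. We exclude this by testing $\operatorname{div}T$ with a vector field adapted to that set. Projections and non-concentration estimates have recently replaced monotonicity in the theory of anisotropic varifolds; see [DP, FT, DGPR] and the work of Gennaioli and Rindler cited there. Section 4 is in the same spirit, but does not use those results.

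## 2. Linear estimates

We write $\|u\|_{q,B}=(|B|^{-1}\int_B|u|^q)^{1/q}$, and $\lambda B$ for the concentric dilate of $B$. The uncentered maximal operator is $\mathcal M$, and $\mathcal M_tu=(\mathcal M|u|^t)^{1/t}$. Constants may depend on the dimensions, the coefficient maps and the exponents in use.

The rescaling $(m,R)(x+r\,\cdot)$ preserves (1.1). It multiplies $E$ and $\ell$ by $r$, and $f$ and $g$ by $r^2$. By scaling and covering, interior estimates stated for $B_{1/2}\subset B_1$ also hold for other pairs of concentric balls.

Call a smooth map $A:SO(N)\to\operatorname{End}(\mathbb R^{\nu\times n})$ *elliptic* if $a\mapsto(A(Q)(a\otimes\xi))\xi$ is invertible for all $Q\in SO(N)$ and $\xi\ne0$. With $\nu=N$ and $\nu=N^2$ respectively, define
$$A_1(Q)Z=Q\,\mathbb A(Q^TZ),\qquad (A_2(Q)Z)_\alpha=Q\big[(\mathbb B\operatorname{skew}(Q^TZ))_\alpha+\operatorname{sym}(Q^TZ_\alpha)\big]Q^T .$$
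Both maps are elliptic by (LH). For $A_2$, pairing the symbol applied to $a\ne0$ with $aQ^T$ gives
$$\langle\mathbb B(k\otimes\xi),k\otimes\xi\rangle+|\xi|^2|\operatorname{sym}(Q^Ta)|^2>0,\qquad k=\operatorname{skew}(Q^Ta).$$
Since $R^T\partial_\alpha R$ is skew, (1.1) reads
$$\operatorname{div}(A_1(R)\nabla m)=\operatorname{div}(R\,\mathbb AE)+g,\qquad \operatorname{div}(A_2(R)\nabla R)=\operatorname{skew}(\nabla m\,S^T)+f. \tag{2.1}$$
On a ball of radius $r$, the Newtonian potential lets us write $g=\operatorname{div}G$ with $\|G\|_\infty\le Cr\|g\|_\infty$.

In the rest of this section, $A$ is elliptic and $v\in W^{1,2}$ solves
$$\operatorname{div}(A(R)\nabla v)=\operatorname{div}G+F. \tag{2.2}$$

**Lemma 2.1 (freezing).** Let $1<s<t\le2$, $s<\frac n{n-1}$ and $\sigma=\frac1s-\frac1t$. If (2.2) holds in a ball $B$ of radius $r$, then $v=h+z$ in $B$, where
$$\|\nabla z\|_{s,B}\le C\big(\omega(B)^\sigma\|\nabla v\|_{t,B}+\|G\|_{s,B}+r\|F\|_{1,B}\big),$$
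$$\sup_{\frac12B}|\nabla h|\le\frac Cr\|h-h_B\|_{1,B}\le C\|\nabla h\|_{1,B},\qquad \sup_{\frac12B}|\nabla^2h|\le\frac Cr\|\nabla h-(\nabla h)_B\|_{1,B}.$$

*Proof.* Let $Q\in SO(N)$ be a nearest point to $R_B$. Then $\|R-Q\|_{1,B}\le2\omega(B)$. Since $A$ is bounded and Lipschitz, $\|A(R)-A(Q)\|_{1/\sigma,B}\le C\omega(B)^\sigma$.

Let $z$ be the convolution of a fundamental solution of $\operatorname{div}(A(Q)\nabla\,\cdot)$ with
$$\operatorname{div}\big(1_B[G+(A(Q)-A(R))\nabla v]\big)+1_BF .$$
The gradient of the fundamental solution is smooth off the origin and homogeneous of degree $1-n$. The Calderón–Zygmund, Hölder and Young inequalities therefore give the bound for $\nabla z$. The function $h=v-z$ solves $\operatorname{div}(A(Q)\nabla h)=0$ in $B$, and its bounds are the usual interior estimates. All constants are uniform in $Q$ by compactness. ∎

For $q>1$ and $L\ge1$, put
$$\Phi(a)=a^q\quad(q\le2),\qquad \Phi(a)=a^2\min(a,L)^{q-2}\quad(q>2).$$
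Then $\Phi(a)\le a^q$. Also $\Phi(\lambda a)\le\lambda\Phi(a)$ for $\lambda\le1$, and $\Phi(\lambda a)\le\lambda^q\Phi(a)$ for $\lambda\ge1$. For $1\le t<\min(q,2)$ we have, uniformly in $L$,
$$\int_0^a\Phi'(\lambda)\lambda^{-t}\,d\lambda\le Ca^{-t}\Phi(a),\qquad \int\Phi(\mathcal M_tu)\le C\int\Phi(|u|). \tag{2.3}$$
The first inequality is a direct computation. The second follows from the first and from $|\{\mathcal M_tu>\lambda\}|\le C\lambda^{-t}\int_{\{|u|>\lambda/2\}}|u|^t$.

**Lemma 2.2 (level sets).** Let $B$ be a ball of radius $\rho$, let $V\in L^2(B)$ be vector valued, and let $X\subset\frac12B$ and $d:X\to[0,\infty]$ be measurable. Suppose that for every $x\in X$ and $r\le\rho/2$ we can write $V=H+Z$ on $B_r(x)$ with
$$\|Z\|_{1,B_r(x)}\le d(x),\qquad \sup_{B_{r/2}(x)}|H|\le C_0\|H\|_{1,B_r(x)}.$$
Then for $0<\gamma\le1$, with $C=C(n,q,C_0)$,
$$\int_X\big(\Phi(|V|)-C\Phi(\|V\|_{1,B})\big)_+\le C\gamma\int_B\Phi(|V|)+C\int_X\Phi(d/\gamma).$$

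*Proof.* Put $k=1+2C_0$ and $\lambda_0=20^n\|V\|_{1,B}$. For $\lambda>\lambda_0$, let $X_\lambda$ be the set of Lebesgue points $x\in X$ with $|V(x)|>k\lambda$ and $d(x)\le\gamma\lambda$.

For $x\in X_\lambda$, let $r_x$ be the largest radius $r\le\rho/2$ with $\|V\|_{1,B_r(x)}=\lambda$. Then $r_x<\rho/20$ and $\|V\|_{1,B_{10r_x}(x)}\le\lambda$. By Vitali's lemma there are disjoint balls $B^j=B_{r_{x_j}}(x_j)$ such that the balls $5B^j$ cover $X_\lambda$.

Decompose $V$ on $10B^j$. Then $|H|\le2C_0\lambda$ on $5B^j$, so $|Z|>\lambda$ a.e. on $X_\lambda\cap5B^j$. Hence $|X_\lambda\cap5B^j|\le10^n\gamma|B^j|$. Also $\lambda|B^j|\le2\int_{B^j\cap\{|V|>\lambda/2\}}|V|$. Summing over $j$ gives
$$|X\cap\{|V|>k\lambda\}|\le\frac{C\gamma}\lambda\int_{B\cap\{|V|>\lambda/2\}}|V|+|X\cap\{d>\gamma\lambda\}| .$$
Multiply by $\Phi'(\lambda)$ and integrate over $(\lambda_0,\infty)$. The left side becomes $\int_X(\Phi(|V|/k)-\Phi(\lambda_0))_+$. The claim follows from (2.3) with $t=1$ and the scaling properties of $\Phi$. ∎

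**Lemma 2.3.** Let $1<q<\infty$, and assume $F=0$ if $q\ge\frac n{n-1}$. There is $\varepsilon_q\in(0,1)$ such that, if (2.2) holds in $B_r$ and $[R]_{BMO(B_r)}\le\varepsilon_q$, then
$$\|\nabla v\|_{q,B_{r/2}}\le C\big(r^{-1}\|v-v_{B_r}\|_{1,B_r}+\|G\|_{L^\infty(B_r)}+r\|F\|_{1,B_r}\big).$$

*Proof.* We may assume that $r=1$, that $v_{B_1}=0$, and that the bracket is at most $1$. Write $\varepsilon=\varepsilon_q$. Fix $s,t$ as in Lemma 2.1 with $t<\min(q,2)$. The measure $\mu=\Phi(|\nabla v|)\,dx$ is finite on $B_1$. The function $I(x)=\int_{B_1}|F(y)||x-y|^{1-n}dy$ satisfies $\|I\|_{L^q(B_1)}\le C$.

Let $B$ be a ball of radius $\rho$ with $2B\subset B_1$. By Lemma 2.1, Lemma 2.2 applies to $V=\nabla v$ and $X=\frac12B$, with
$$d=C\big(\varepsilon^\sigma\mathcal M_t(1_B\nabla v)+1+I\big).$$
Taking $\gamma=\varepsilon^{\sigma/2}$ and using (2.3), we get
$$\mu(\tfrac12B)\le C\varepsilon^{\sigma/2}\mu(B)+C_\varepsilon+C|B|\,\Phi(\|\nabla v\|_{1,B}).$$
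Lemma 2.1 on $2B$, together with Poincaré's inequality for $z$, gives
$$\|\nabla v\|_{1,B}\le C\varepsilon^\sigma\|\nabla v\|_{t,2B}+C\rho^{-n-1}.$$
Since $\|\nabla v\|_{t,2B}\le\mathcal M_t(1_{2B}\nabla v)$ on $B$, (2.3) gives $|B|\,\Phi(\|\nabla v\|_{t,2B})\le C\mu(2B)$. Thus, with $k=(n+1)q$,
$$\mu(\tfrac12B)\le C\varepsilon^{\sigma/2}\mu(2B)+C_\varepsilon\rho^{-k}. \tag{2.4}$$

Let $\mathcal S=\sup\{\rho^k\mu(B_\rho(y)):B_{2\rho}(y)\subset B_1\}$, which is finite. Cover such a ball $B_\rho(y)$ by $C(n)$ balls $B_{\rho/8}(y_i)$ with $y_i\in B_\rho(y)$, and apply (2.4) to each $B_{\rho/4}(y_i)$. Since $B_\rho(y_i)\subset B_1$, we obtain $\mathcal S\le C\varepsilon^{\sigma/2}\mathcal S+C_\varepsilon$. For small $\varepsilon$ this gives $\mu(B_{1/2})\le C$, uniformly in $L$. Let $L\to\infty$. ∎

## 3. Proof of Theorem 1

The main step is a pointwise bound.

**Proposition 3.1.** There is $\varepsilon_*>0$ such that, if $R\in W^{1,2}(B_1;SO(N))$ satisfies $[R]_{BMO(B_1)}\le\varepsilon_*$ and $\operatorname{div}(A_2(R)\nabla R)=F\in L^1(B_1)$, then
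$$|\nabla R|^2\le C\big(1+\mathcal M(1_{B_1}F)\big)\quad\text{a.e. in }B_{1/2}.$$

*Proof.* Fix $1<s<t<\frac n{n-1}$, put $\sigma=\frac1s-\frac1t$, and require $\varepsilon_*\le\varepsilon_t$. Let $x\in B_{1/2}$ be a Lebesgue point of $\nabla R$ with $\Gamma=\mathcal M(1_{B_1}F)(x)<\infty$. All balls in this proof are centered at $x$. For $r\le\frac12$ put
$$a(r)=\|\nabla R\|_{1,B_r},\qquad e(r)=\|\nabla R-(\nabla R)_{B_r}\|_{1,B_r},\qquad \psi(r)=\min\{\varepsilon_*,ra(r)\}^\sigma .$$
Lemma 2.3 and Poincaré's inequality give
$$\|\nabla R\|_{t,B_{r/2}}\le C\big(r^{-1}\omega(B_r)+r\Gamma\big)\le C\big(a(r)+r\Gamma\big). \tag{3.1}$$
Apply Lemma 2.1 on $B_{r/2}$. By (3.1), $\|\nabla z\|_{1,B_{r/2}}\le C(\psi(r)a(r)+r\Gamma)$. So for $\tau\le\frac14$,
$$a(\tau r)\le C_*a(r)+C_*\tau^{-n}\big(\psi(r)a(r)+r\Gamma\big), \tag{3.2}$$
$$e(\tau r)\le C_*\tau\,e(r)+C_*\tau^{-n}\big(\psi(r)a(r)+r\Gamma\big), \tag{3.3}$$
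where $C_*$ is independent of $\tau$ and $\varepsilon_*$. Fix $\tau$ with $C_*\tau\le\frac14$, and then $\varepsilon_*$ with $C_*\tau^{1-n}\varepsilon_*^\sigma\le\frac14$.

Put $r_0=\frac14(1+\Gamma)^{-1/2}$ and $r_j=\tau^jr_0$. The first inequality in (3.1), with $r=2r_0$, gives $r_0a(r_0)\le C$. By (3.2),
$$r_{j+1}a(r_{j+1})\le\tfrac12r_ja(r_j)+C\tau^{2j}.$$
Hence $r_ja(r_j)\le C2^{-j}$, and therefore $\sum_j\psi(r_j)\le C$.

Now let $b_j=|(\nabla R)_{B_{r_j}}|+2\tau^{-n}e(r_j)$, so that $a(r_j)\le b_j$. The means of $\nabla R$ on $B_{r_j}$ and $B_{r_{j+1}}$ differ by at most $\tau^{-n}e(r_j)$. So (3.3) gives
$$b_{j+1}\le(1+C\psi(r_j))\,b_j+Cr_j\Gamma .$$
It follows that $|\nabla R(x)|\le\sup_jb_j\le C(b_0+r_0\Gamma)\le C/r_0$. ∎

The passage to second derivatives needs no smallness, because we can localize in the target.

**Lemma 3.2.** Let $A$ be elliptic and $1<p<\infty$. Suppose that $R,v\in W^{1,2p}(B_1)$ and $\operatorname{div}(A(R)\nabla v)=F\in L^p(B_1)$. Then
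$$\|\nabla^2v\|_{L^p(B_{1/2})}\le CD,\qquad D:=\|F\|_{L^p(B_1)}+\big(1+\|\nabla R\|_{L^{2p}(B_1)}\big)\|\nabla v\|_{L^{2p}(B_1)}.$$

*Proof.* We first record a constant-coefficient estimate. Let $w\in L^p(\mathbb R^n;\mathbb R^{\nu\times n})$ have compact support, with $\operatorname{div}(A(Q)w)=\operatorname{div}G$ and $\operatorname{curl}w=\operatorname{div}H$. Then
$$\|w\|_{L^p}\le C_p(\|G\|_{L^p}+\|H\|_{L^p}), \tag{3.4}$$
uniformly in $Q$. This follows from Mikhlin's multiplier theorem and the identity
$$A^{\alpha\beta}\partial_\alpha\partial_\beta w_\gamma=\partial_\gamma(A^{\alpha\beta}\partial_\alpha w_\beta)+A^{\alpha\beta}\partial_\alpha(\partial_\beta w_\gamma-\partial_\gamma w_\beta),$$
where $A^{\alpha\beta}$ are the blocks of $A(Q)$ and repeated indices are summed.

Choose a finite smooth partition of unity $(\chi_i)$ on $SO(N)$, points $Q_i$, and smooth maps $\tilde A_i$, such that $\tilde A_i=A$ on $\operatorname{supp}\chi_i$ and $|\tilde A_i-A(Q_i)|\le1/(2C_p)$ everywhere. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Put $w=\zeta\chi_i(R)\nabla v$ and $a=\tilde A_i(R)$. Then $aw=\zeta\chi_i(R)A(R)\nabla v$, so the product rule gives
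$$\|\operatorname{div}(aw)\|_{L^p}+\|\operatorname{curl}w\|_{L^p}\le CD .$$

Let $\Delta_h$ be a difference quotient in a coordinate direction $e$, with $h$ small. For any $u\in L^p$, $\Delta_hu$ is the $e$-derivative of a function whose $L^p$ norm is at most $\|u\|_{L^p}$. Moreover,
$$\operatorname{div}(A(Q_i)\Delta_hw)=\operatorname{div}\big[(A(Q_i)-a(\cdot+he))\Delta_hw-(\Delta_ha)w\big]+\Delta_h\operatorname{div}(aw).$$
Thus (3.4) gives $\|\Delta_hw\|_{L^p}\le\frac12\|\Delta_hw\|_{L^p}+CD$. Hence $\|\nabla w\|_{L^p}\le CD$. Sum over $i$. ∎

**Proof of Theorem 1.** Take $\varepsilon=\min(\varepsilon_*,\varepsilon_{4n})$, where $\varepsilon_q$ now refers to $A_1$. Constants in this proof may depend on $p$ and $\Lambda$. Put $J=1+\|f\|_{L^p(B_1)}$ and $F=\operatorname{skew}(\nabla m\,S^T)+f$. Then $|F|\le C(1+|\nabla m|^2)+|f|$.

By (2.1) and Lemma 2.3, for every ball $B\subset B_1$,
$$[R]_{BMO(B)}\le\varepsilon_q\quad\Longrightarrow\quad\|\nabla m\|_{q,\frac12B}\le C_q(1+\|\nabla m\|_{1,B}). \tag{3.5}$$
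In particular, $\|\nabla m\|_{L^{4n}(B_{0.9})}\le C$. We claim that
$$\|\nabla m\|_{L^{2p}(B_{0.7})}^2\le CJ. \tag{3.6}$$

This is clear if $p\le2n$. If $p>2n$, then $\|F\|_{L^{2n}(B_{0.9})}\le CJ$. Proposition 3.1 and the maximal theorem give $\|\nabla R\|_{L^{4n}(B_{0.8})}\le CJ^{1/2}$. So $\omega(B)\le Cr^{3/4}J^{1/2}$ for every ball $B\subset B_{0.8}$ of radius $r$. Take $\rho=cJ^{-2/3}$ with $c$ small. Then (3.5) applies with $q=2p$ on $B_\rho(x)$ for every $x\in B_{0.7}$. Together with the $L^{4n}$ bound for $\nabla m$, it gives
$$\|\nabla m\|_{2p,B_{\rho/2}(x)}\le C\rho^{-1/4}\le CJ^{1/6}.$$
A covering with bounded overlap proves (3.6).

Consequently $\|F\|_{L^p(B_{0.7})}\le CJ$. Proposition 3.1 now gives $\|\nabla R\|^2_{L^{2p}(B_{0.6})}\le CJ$. Applying Lemma 3.2 to both equations in (2.1) proves (1.2).

If $f$ and $g$ are smooth, then $(m,R)\in W^{2,p}$ for all $p$, so $(m,R)\in C^{1,\alpha}$. In nondivergence form, (2.1) consists of two elliptic systems. Their coefficients and right sides are smooth functions of $(x,R,\nabla m,\nabla R)$, so the Schauder bootstrap gives smoothness. ∎

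## 4. A vector field adapted to a set of small content

We use the following form of the Brenier–McCann theorem [V, Theorems 2.12 and 4.8]. Let $O\subset\mathbb R^k$ be bounded and open, and let $B'$ be the ball centered at $0$ with $|B'|=|O|$. Then there is a convex function $\varphi$ on $\mathbb R^k$, with $\nabla\varphi\in\overline{B'}$ a.e., whose Alexandrov Hessian satisfies $\det\nabla^2\varphi=1$ a.e. in $O$. The singular part of the Hessian is nonnegative. So the arithmetic–geometric mean inequality gives $\Delta\varphi\ge k1_O$ in distributions.

**Lemma 4.1.** Let $1\le k\le n$ and $L\ge1$. Let $Y=\bigcup_{j=1}^JB_{r_j}(x_j)\subset\mathbb R^n$ with $\sum_jr_j^k\le h^k$. There is a smooth map $\xi:\mathbb R^n\to\mathbb R^n$ such that:

1. $|\xi|\le C(n)Lh$;
2. $\nabla\xi$ is symmetric and $0\le\nabla\xi\le I$;
3. at each point of $Y$, at least $n-k+1$ eigenvalues of $\nabla\xi$ are $\ge1-1/L$.

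*Proof.* **Step 1: convex functions on coordinate planes.** Let $\Pi$ be a coordinate $k$-plane, with orthogonal projection $\pi$. For $y=(y_1,\dots,y_J)\in(\mathbb R^n)^J$, apply the theorem above to $O=\bigcup_j\pi B_{3r_j}(y_j)$. The measure of $O$ is at most that of a $k$-ball of radius $3h$. After mollifying at a scale smaller than $\min_jr_j$, we get a smooth convex function on $\Pi$ whose gradient is bounded by $3h$ and whose Laplacian is $\ge k$ on $\bigcup_j\pi B_{2r_j}(y_j)$.

The same function has Laplacian $\ge k$ on $\bigcup_j\pi B_{r_j}(y_j')$ for all $y'$ near $y$. These properties are preserved by convex combinations. A locally finite partition of unity in $y$ therefore gives smooth convex functions $\varphi_{\Pi,y}$ with
$$|\nabla\varphi_{\Pi,y}|\le3h,\qquad \Delta\varphi_{\Pi,y}\ge k\ \text{ on }\bigcup_j\pi B_{r_j}(y_j),$$
such that $y\mapsto\nabla\varphi_{\Pi,y}$ is continuous in the supremum norm.

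**Step 2: summing over the planes.** Choose any unit vector $v_\Pi$ in each coordinate $k$-plane $\Pi$. These vectors span a space of dimension at least $n-k+1$, because every subspace of dimension $\le n-k$ meets some coordinate $k$-plane only in $0$. By compactness, $\sum_\Pi v_\Pi\otimes v_\Pi$ has at least $n-k+1$ eigenvalues $\ge c(n)>0$. Set
$$\varphi_y(x)=\frac L{c(n)}\sum_\Pi\varphi_{\Pi,y}(\pi x).$$
Then $|\nabla\varphi_y|\le\rho:=C(n)Lh$. At a point of $\bigcup_jB_{r_j}(y_j)$, the Hessian of $\varphi_{\Pi,y}\circ\pi$ dominates $v_\Pi\otimes v_\Pi$ for some unit vector $v_\Pi\in\Pi$. So $\nabla^2\varphi_y$ has at least $n-k+1$ eigenvalues $\ge L$ there.

**Step 3: a fixed point.** Since $\varphi_y$ is smooth and convex, $\mathrm{id}+\nabla\varphi_y$ is a diffeomorphism of $\mathbb R^n$. Its inverse $p_y$ is $1$-Lipschitz and satisfies
$$|p_y(x)-x|\le\rho,\qquad |p_y(x)-p_{y'}(x)|\le\sup|\nabla\varphi_y-\nabla\varphi_{y'}| .$$
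Thus $y\mapsto(p_y(x_j))_j$ is a continuous map of $\prod_j\overline{B_\rho(x_j)}$ into itself. By Brouwer's theorem it has a fixed point $y$. For this $y$, the map $p_y$ sends $B_{r_j}(x_j)$ into $B_{r_j}(y_j)$ for every $j$.

Put $\xi=\mathrm{id}-p_y$. Then $|\xi|\le\rho$ and
$$\nabla\xi(x)=I-\big(I+\nabla^2\varphi_y(p_y(x))\big)^{-1}.$$
Properties 2 and 3 follow from convexity and Step 2. ∎

## 5. Proof of Theorem 2

### 5.1. Condition (H)

Write $(KP)_\beta=\sum_\alpha K_\alpha P_{\alpha\beta}$. Then
$$T^c(K):P=\tfrac12(\operatorname{tr}P-1)\langle\mathbb BK,K\rangle-\tfrac12\langle K(2P-I),\mathbb BK\rangle .$$
If $n=3$, then $P=I$ and this equals $\frac12\langle\mathbb BK,K\rangle>0$. This proves (a).

In general $2P-I$ is orthogonal, so $T^c(K):P\ge\langle\mathbb BK,K\rangle-\frac12|K||\mathbb BK|$. Let $\lambda_-\le\lambda_+$ be the extreme eigenvalues of $\mathbb B$. From $(\lambda_+-\mathbb B)(\mathbb B-\lambda_-)\ge0$ we get
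$$2\sqrt{\lambda_-\lambda_+}\,|K||\mathbb BK|\le|\mathbb BK|^2+\lambda_-\lambda_+|K|^2\le(\lambda_-+\lambda_+)\langle\mathbb BK,K\rangle .$$
So (H) holds if $\lambda_-+\lambda_+<4\sqrt{\lambda_-\lambda_+}$, that is, if $\lambda_+/\lambda_-<7+4\sqrt3$. This proves (b).

Now assume (H). By compactness, $T^c(K):P\ge2c|K|^2$ for some $c>0$. A symmetric matrix $0\le Z\le I$ with three eigenvalues equal to $1$ is a convex combination of orthogonal projections of rank $\ge3$. Hence we can fix $L$ so large that
$$T^c(K):Z\ge c|K|^2\quad\text{whenever }0\le Z\le I\text{ has at least three eigenvalues}\ge1-1/L. \tag{5.1}$$

### 5.2. Small energy does not concentrate

Put
$$V=(\nabla m,\nabla R),\qquad U=(|V|^2+\ell^2)^{1/2},\qquad \theta(x,r)=r^{2-n}\int_{B_r(x)}U^2 .$$
The quantity $\theta$ is invariant under rescaling. We have $|K|=|\nabla R|$ and
$$|S|\le CU,\qquad |T|\le CU^2,\qquad |T-T^c(K)|\le C(|\nabla m|^2+\ell^2).$$

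We use the Meyers–Gehring estimate for systems with bounded, uniformly positive definite coefficients [Gi, Chapter V]. Applied to the first equation in (2.1), it gives an exponent $q_0=q_0(n,N,\mathbb A)>2$ with
$$\|\nabla m\|_{L^{q_0}(B_{1/2})}\le C\big(\|\nabla m\|_{L^2(B_1)}+\ell+\ell^2\big). \tag{5.2}$$

**Proposition 5.1.** Under the assumptions of Theorem 2, there are $C,\beta>0$ such that every $\ell$-stationary solution in $B_1$ with $\delta:=\int_{B_1}U^2\le1$ satisfies
$$\int_{B_{1/4}}(U^2-C\delta)_+\le C\delta^{1+\beta}.$$

*Proof.* We may assume $\delta>0$. Note that $\ell^2\le C\delta$. The exponent $\beta>0$ may decrease from line to line.

**Step 1: the bad set.** Apply Vitali's lemma to the balls $B_r(x)$ with $x\in B_{1/2}$, $r\le\frac12$ and $\theta(x,r)>\delta^{1/2}$. Their centers are covered by a countable union $Y=\bigcup_jB_{r_j}(x_j)$ with
$$\sum_jr_j^{n-2}\le C\delta^{1/2},\qquad |Y|\le C\delta^{1/2}. \tag{5.3}$$
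Put $X=B_{1/2}\setminus Y$. By (5.2), (5.3) and Hölder's inequality,
$$\int_{Y\cap B_{1/2}}(|\nabla m|^2+\ell^2)\le C\delta^{1+\beta}. \tag{5.4}$$

**Step 2: no concentration on $X$.** Take
$$s=\frac{2n}{2n-1},\qquad t=\frac{2n}{n+1},\qquad \sigma=\frac1s-\frac1t=\frac{n-2}{2n}.$$
Let $x\in X$, $r\le\frac12$ and $B=B_r(x)$. Since $\theta(x,r)\le\delta^{1/2}$, the Sobolev–Poincaré inequality gives
$$\|R-R_B\|_{1/\sigma,B}+\|m-m_B\|_{1/\sigma,B}+r\ell\le C\delta^{1/4}.$$
Using $\operatorname{div}S=g$, we rewrite (2.1) on $B$ as
$$\operatorname{div}(A_1(R)\nabla m)=\operatorname{div}\big((R-R_B)\,\mathbb AE\big)+g,$$
$$\operatorname{div}(A_2(R)\nabla R)=\sum_\alpha\partial_\alpha\operatorname{skew}\big((m-m_B)\otimes S_\alpha\big)+f-\operatorname{skew}\big((m-m_B)\otimes g\big).$$
Both equations have the form (2.2). By Hölder's inequality, in both cases
$$\|G\|_{s,B}+r\|F\|_{1,B}\le C\delta^{1/4}\|U\|_{t,B}.$$
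By Lemma 2.1, the hypotheses of Lemma 2.2 hold for $V$ on $B_1$, with this set $X$ and with $d=C\delta^{\sigma/4}\mathcal M_t(1_{B_1}U)$. Since $t<2$, we have $\int_Xd^2\le C\delta^{1+\sigma/2}$. Taking $q=2$ and $\gamma=\delta^{\sigma/6}$ gives
$$\int_X(U^2-C_1\delta)_+\le C\delta^{1+\sigma/6} \tag{5.5}$$
for a suitable constant $C_1$.

**Step 3: no concentration on $Y$.** Let $Y_J$ be the union of the first $J$ balls of $Y$. Apply Lemma 4.1 to $Y_J$ with $k=n-2$, with $h=C\delta^{1/(2n-4)}$, and with $L$ from (5.1). The resulting field satisfies $|\xi|\le Ch$, uniformly in $J$.

Fix $\zeta\in C_c^\infty(B_{1/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/4}$. Testing $\operatorname{div}T$ with $\zeta\xi$ gives
$$\Big|\int\zeta\,T:\nabla\xi\Big|\le Ch\int_{B_1}(U^2+\ell^2U)\le Ch\delta. \tag{5.6}$$
Since $\nabla\xi\ge0$,
$$\int\zeta|\nabla\xi|\le\int\zeta\operatorname{div}\xi=-\int\nabla\zeta\cdot\xi\le Ch .$$
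Combining this with $\nabla\xi\le I$ and (5.5), we get
$$\int_X\zeta|T||\nabla\xi|\le C\int_X(U^2-C_1\delta)_++C\delta\int\zeta|\nabla\xi|\le C\delta^{1+\beta}. \tag{5.7}$$
On $Y_J\cap B_{1/2}$, (5.1) gives
$$T:\nabla\xi\ge c|\nabla R|^2-C(|\nabla m|^2+\ell^2).$$
Split the integral in (5.6) over $Y_J$, $X$ and $Y\setminus Y_J$. By (5.4) and (5.7),
$$c\int_{Y_J}\zeta|\nabla R|^2\le C\delta^{1+\beta}+C\int_{(Y\setminus Y_J)\cap B_{1/2}}U^2 .$$
Let $J\to\infty$ and use (5.4) again. This gives $\int_{Y\cap B_{1/4}}U^2\le C\delta^{1+\beta}$. Together with (5.5), this proves the proposition. ∎

### 5.3. Conclusion

By Proposition 5.1 and scaling, if $B_r(x)\subset\Omega$, $\theta(x,r)\le1$ and $\tau\le\frac14$, then
$$\theta(x,\tau r)\le C\big(\tau^2+\tau^{2-n}\theta(x,r)^\beta\big)\,\theta(x,r).$$
Choose first $\tau$ and then $\delta_0>0$ so that
$$\theta(x,r)\le\delta_0\quad\Longrightarrow\quad\theta(x,\tau r)\le\tfrac12\theta(x,r). \tag{5.8}$$

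Suppose that $B_r(x_0)\subset\Omega$ and $\theta(x_0,r)\le\delta_1$, where $\delta_1\le2^{2-n}\delta_0$. Then $\theta(x,r/2)\le2^{n-2}\delta_1\le\delta_0$ for every $x\in B_{r/2}(x_0)$. Iterating (5.8) gives $\theta(x,\rho)\le C\delta_1$ for all such $x$ and all $\rho\le r/2$. By Poincaré's inequality,
$$[R]_{BMO(B_{r/2}(x_0))}\le C\delta_1^{1/2}.$$
Fix $\delta_1$ so small that Theorem 1 applies. Then $(m,R)\in W^{2,p}(B_{r/4}(x_0))$ for all $p<\infty$, and it is smooth there if $f$ and $g$ are.

Let $\Sigma$ be the set of points having no neighborhood on which $(m,R)$ lies in every $W^{2,p}$. It is relatively closed, and we have shown that
$$\Sigma\subset\Big\{x\in\Omega:\ \liminf_{r\to0}\,r^{2-n}\int_{B_r(x)}U^2\ge\delta_1\Big\}.$$
Since $U^2\in L^1_{\rm loc}$, the set on the right is $\mathcal H^{n-2}$-null [EG, Section 2.4.3].

It remains to prove (1.3). By Poincaré's inequality there is $Q\in SO(N)$ with $\|R-Q\|_{L^2(B_1)}\le C\eta$. Let $w$ solve $\operatorname{div}(A_1(Q)\nabla w)=g$ in $B_{1/2}$, with $w=m$ on $\partial B_{1/2}$. The energy estimate, Hölder's inequality and (5.2) give
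$$\|\nabla(m-w)\|_{L^2(B_{1/2})}\le C\big\|\,|R-Q|\,(|\nabla m|+\ell)\big\|_{L^2(B_{1/2})}\le C_\Lambda\eta^{\,b},\qquad b=1-\frac2{q_0}.$$
Interior estimates give $|\nabla w|\le C_\Lambda$ on $B_{1/4}$. So for $\rho\le\frac14$ and $\eta\le1$,
$$\theta(0,\rho)\le C_\Lambda\big(\rho^2+\rho^{2-n}\eta^{2b}\big).$$
Choosing first $\rho$ and then $\eta$ makes this at most $\delta_1$, so $0\notin\Sigma$. The same argument on each ball $B_{1/2}(x)$ with $x\in B_{1/2}$, after decreasing $\eta$, proves (1.3). ∎
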